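# The decision problem for unfoldings of Petri nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite Petri nets have an unfolding with decidable monadic second-order theory. They are those whose unfolding has finite tree-width, or equivalently is context-free. The nets are whole-grain, and need not be safe or bounded. For safe nets this answers the question raised by Thiagarajan and Yang and left open by Chalopin and Chepoi. The class of these nets is recursively enumerable but not recursive, even among safe grid-free nets, so no effective criterion can repair the Thiagarajan–Yang conjecture. Finally, it is undecidable whether two finite safe nets have isomorphic unfoldings, event structures, or Scott domains.

## 0 Introduction

### Background

The unfolding of a Petri net gathers all its computations into one acyclic net, from which an event structure and a Scott domain can be read off. Nielsen, Plotkin, and Winskel [19] constructed it for safe nets. Kock [12] showed that in the whole-grain formalism, where arcs and tokens form sets, every grounded net has an unfolding with the expected universal property (see also [14]). A finite net thus has a canonical denotation, usually infinite. This raises two basic questions. Which properties of the denotation can be decided from the net? Can one decide whether two nets have the same denotation?

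A sequential system unfolds to a regular tree, and Rabin's theorem [20] decides all its monadic second-order (MSO) properties. With concurrency, two independent loops that can synchronise already produce a grid, and hence an undecidable theory (Walukiewicz; see [24]). Decidability was proved for conflict-free safe nets by Madhusudan [15], and for connectedly communicating processes by Madhusudan, Thiagarajan, and Yang [16].

Thiagarajan and Yang [24] conjectured that for safe nets such grids are the only obstruction. Chalopin and Chepoi [2] refuted this. They also characterised the safe nets whose *graph of configurations* has a decidable theory. That class is smaller: it excludes even two independent loops that never meet. The question for the event structure itself remained open [2, §2.3].

As to the second question, the usual equivalences up to history-preserving bisimilarity are decidable for safe nets [8]. Hereditary history-preserving bisimilarity is not, by a theorem of Jurdziński, Nielsen, and Srba [9]. Isomorphism of unfoldings is finer still, and to our knowledge its status was unknown.

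### Contributions of this paper

Cut an unfolding at some depth. We call the connected pieces beyond the cut *tails*. The tokens by which a tail is attached form its *front*.

**Theorem.** (Cf. 3.9, 3.10.) *For the unfolding of any finite grounded net, the following are equivalent: its monadic theory is decidable; it has finite tree-width; its fronts have bounded size; it has finitely many tails up to isomorphism. For a safe net, they are also equivalent to decidability of the monadic theory of the event structure.*

A single algorithm decides the theory of every net in this class. Thiagarajan and Yang were looking for a condition that can be checked on the net, and the second result shows that there is none.

**Theorem.** (Cf. 5.8.) *The set of nets with decidable monadic theory is recursively enumerable. Membership is undecidable, even for safe grid-free nets.*

The third result settles the equality problem.

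**Theorem.** (Cf. 6.6.) *Isomorphism of unfoldings, of event structures, and of domains are each $\Pi^0_1$-complete, already for safe nets that never hold more than six tokens. For labelled safe nets, every relation between isomorphism of unfoldings and hereditary history-preserving bisimilarity is undecidable.*

### Outline of the paper

Section 1 recalls unfoldings. Section 2 shows that bounded fronts give a decidable theory, and Section 3 proves the converse. Section 4 sets up an event structure of intervals, which Section 5 decorates with tiles to prove the second theorem. Section 6 treats equality, and depends only on Section 1. Section 7 has some closing notes. Two appendices state the quoted results on tree-width and on traces.

### Related work

The first theorem is modelled on the theory of Muller and Schupp [18], and on its converses for Cayley graphs [13] and for graphs of configurations [2]. Those results concern graphs of bounded degree. In an unfolding, a token can have infinitely many consumers, and there can be infinitely many reachable markings. Most of Section 3 deals with these two difficulties, using the brambles of Seymour and Thomas [22].

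Hyperbolic geometry as a source of undecidable theories is due to Chalopin and Chepoi [2], who also applied deterministic tile sets to a different question about event structures [3]. The threefold subdivision in Section 4 is familiar from distributed computing [7]. Section 6 combines the idea of probing adjacent points of a grid, from [9], with a parity twist in the manner of Cai, Fürer, and Immerman [1].

## 1 Unfoldings (according to [12])

**1.1** *Nets.* A *net* $\mathsf P$ is a diagram of finite sets
$$S\leftarrow I\to T\leftarrow O\to S$$
of places, input arcs, transitions, and output arcs, together with a finite initial marking $B\to S$. All nets are *grounded*: each transition has an input arc. We write $p+q\to r$ for a transition that consumes from $p$ and $q$ and produces in $r$. Fix $\Delta\ge1$ bounding the number of inputs and the number of outputs of each transition.

**1.2** *The unfolding.* We regard the universal unfolding $\mathsf U$ of $\mathsf P$ [12, Theorem 9.6] as a directed bipartite graph. Its vertices are *tokens*, labelled by places, and *events*, labelled by transitions. Its edges are labelled by arcs. Every token outside $B$ has exactly one producer.

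Write $u\le v$ if there is a directed path from $u$ to $v$. This is a partial order with finite down-sets. Vertices $u,v$ are in *conflict* if two distinct events $e\le u$ and $e'\le v$ share an input. Vertices with a common upper bound are never in conflict. Two vertices are *concurrent* if they are incomparable and not in conflict.

A *configuration* is a finite, down-closed, conflict-free set of events. Its *cut* consists of the tokens that are initial or produced by it, and not consumed by it. A *co-set* is a finite set of pairwise concurrent tokens, or equivalently a subset of a cut. The net is *safe* if concurrent tokens always lie over different places.

The events, with order and conflict, form the *event structure* $\mathsf E$. It determines the Scott domain and is determined by it, up to isomorphism [19].

**1.3** *Futures.* For a co-set $X$, let $F(X)$ be the smallest set of vertices that contains $X$ and, whenever it contains all inputs of an event, contains that event and its outputs. Every process from $B$ embeds uniquely in $\mathsf U$, and $\mathsf U$ is the union of these processes. Gluing processes from $X$ onto a process whose cut contains $X$ gives two standard facts.

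- **(U1)** For every transition and every place-preserving injection of its input arcs into a co-set, there is exactly one event with that label and those inputs.
- **(U2)** $F(X)$ is the unfolding from the marking $X$. In particular, a place-preserving bijection of co-sets $X\to X'$ extends to an isomorphism $F(X)\to F(X')$.

**1.4** *Depth.* Initial tokens have depth $0$. The depth of an event is one more than the greatest depth of an input, and its outputs have the same depth as the event. There are finitely many vertices of each depth, and they can be computed.

**1.5** *Monadic theories.* The *monadic theory* of $\mathsf U$ is the set of MSO sentences true in this labelled graph. The monadic theory of $\mathsf E$ uses the order and a unary predicate for each transition, as in [24].

## 2 Tails and fronts

**2.1** *Tails.* An *$n$-tail* is a connected component $K$ of the subgraph of $\mathsf U$ on the vertices of depth greater than $n$, with directions ignored. Its *front* $\partial K$ is the finite set of tokens of depth at most $n$ consumed by events of $K$. We call $\mathsf U$ *context-free* if the labelled graphs $K\cup\partial K$ fall into finitely many isomorphism classes. This is the definition of [18], with depth in place of distance.

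The *type* of $K$ is the isomorphism class of the following finite data:

- the set $\partial K$, with its places and its concurrency relation;
- the subset of tokens of depth exactly $n$;
- the events of depth $n+1$ in $K$, with their labels and input edges.

**2.2** *Example.* Take the transitions $s\to s+p$ and $p+q\to\varnothing$, with one initial token in each of $s$ and $q$. This net is unbounded, and the $q$-token has infinitely many consumers. Every front has at most two elements.

Now add $q\to q$. There are then infinitely many $q$-tokens, and each is consumed together with each $p$-token. The unfolding contains a subdivided infinite complete bipartite graph, and its fronts are unbounded.

**Lemma 2.3.** *The type of an $n$-tail $K$ determines the labelled graph $K\cup\partial K$, the concurrency relation on its tokens, and the depths in $K$ relative to $n$. Hence $\mathsf U$ is context-free if and only if its fronts have bounded size.*

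*Proof.* Put $W_0=\partial K$. Obtain $W_{j+1}$ from $W_j$ by adding the events of depth $n+j+1$ whose inputs all lie in $W_j$, together with their outputs. By (U1), these events are determined by the co-sets of $W_j$ that contain a token of depth $n+j$.

Concurrency in $W_{j+1}$ is determined too. An output of a new event $e$ is concurrent with an older token exactly when all inputs of $e$ are. Distinct outputs of $e$ are concurrent. Outputs of distinct new events $e,e'$ are concurrent exactly when every input of $e$ is concurrent with every input of $e'$.

So the type determines $W=\bigcup_j W_j$. Now $K$ is the component of $W\setminus\partial K$ containing the specified events of depth $n+1$. Finally, a bound on fronts leaves finitely many types, and the converse in the last statement is clear. ∎

**Proposition 2.4.** *If the fronts have bounded size, the monadic theory of $\mathsf U$ is decidable.*

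*Proof.* Choose an $n$-tail $K$ of each type. Record its *layer*, consisting of its vertices of depth $n+1$ with their incoming edges. For each $(n+1)$-tail inside $K$, record its type and the inclusion of its front into the union of $\partial K$ and the layer. Make a similar initial record for $B$ and the $0$-t�ails.

By Lemma 2.3, these finitely many rules generate $\mathsf U$. Their derivation tree is regular. A vertex of $\mathsf U$ is a node of this tree together with an element of its layer. The source of an edge is found by following the recorded inclusions towards the root, which is an MSO-definable operation. So sentences about $\mathsf U$ translate effectively into sentences about the tree, and Rabin's theorem applies. (In the terminology of [4], $\mathsf U$ is an equational graph.) ∎

**Proposition 2.5.** *There is an algorithm which, given a net, halts exactly when the fronts have bounded size, and then returns the rules of 2.4.*

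*Proof.* Given vertices $u,v$, one can decide whether some event lies above both, and whether some event above $u$ consumes $v$. If $u,v$ are in conflict, both answers are negative. Otherwise take the configuration of events below $u$ or $v$, and inspect its own events directly. Flag the tokens of its cut according to whether they lie above $u$, lie above $v$, or equal $v$. Propagating the flags through transitions gives another finite net. Both questions become coverability questions for it, which are decidable [11].

Every vertex of an $n$-tail lies above one of its events of depth $n+1$. So two events of that depth belong to the same tail exactly when they are joined by a sequence of such events in which consecutive terms have a common upper bound. The $n$-tails, their fronts, and their types are therefore computable.

Compute them for $n=0,1,\dots$, and stop when some $n$ brings no new type. By Lemma 2.3, no new type can appear afterwards. ∎

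## 3 Tree-width and the monadic theory

Up to Proposition 3.8, we assume that every finite subgraph of $\mathsf U$ has a tree decomposition with bags of at most $\tau$ vertices. We use this only through the following consequence (see A.1).

> **(H)** If $r$ finite connected subgraphs pairwise intersect, and no vertex lies in more than $c$ of them, then $r\le c\tau$.

All constants below depend only on $\mathsf P$ and $\tau$.

**3.1** *Convergent co-sets.* A co-set $X$ is *convergent* if some event of $F(X)$ lies above all of $X$. By (U2), this depends only on the marking $X\to S$.

Let $e$ be an event, and $\mathcal C$ a configuration of events strictly below $e$. The tokens of the cut of $\mathcal C$ that lie below $e$ form a convergent co-set, witnessed by $e$.

In particular, for a vertex $v$ of depth $n>j$, let $X_j(v)$ consist of the tokens of depth at most $j$ that are consumed by events $\le v$ of depth greater than $j$. This is a convergent co-set, and $v$ has depth at most $n-j$ within $F(X_j(v))$.

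**Lemma 3.2.** *A convergent co-set has at most $k:=\tau\Delta|S|$ elements.*

*Proof.* Let $Y$ be the set of tokens of a convergent co-set $X$ over one place, and suppose $|Y|\ge2$. Choose a minimal vertex $f$ of $F(X)$ lying above at least two elements of $Y$. It is an event, and each of its inputs lies above at most one element of $Y$. So $f$ lies above at most $\Delta$ elements of $Y$.

By (U2), the symmetric group of $Y$ acts on $F(X)$. For $y\in Y$, let $A_y$ consist of the vertices $v$ with $y\le v\le f'$ for some translate $f'$ of $f$. Each $A_y$ is finite and connected, and no vertex lies in more than $\Delta$ of them. Any two elements of $Y$ lie below a common translate, so the $A_y$ pairwise intersect. By (H), $|Y|\le\tau\Delta$. ∎

**3.3** *Links and parents.* Two tokens are *linked* if they are concurrent and have a common upper bound.

For each event choose an input of greatest depth, and call it the *parent* $\pi z$ of each output $z$ of that event. Thus $\pi$ lowers depth by one.

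**Lemma 3.4.** *There is $\rho$ such that any two linked tokens have a common upper bound $f$, reached from each by a directed path of length at most $2\rho$. If both have depth $n$, then $f$ can be chosen of depth at most $n+\rho$.*

*Proof.* By Lemma 3.2, convergent co-sets have finitely many markings up to isomorphism. Choose $\rho$ so that each convergent $X$ has a witness of depth at most $\rho$ within $F(X)$.

Let $z,z'$ be linked, and let $e$ be an event above both. Apply 3.1 to the configuration of events below $z$ or $z'$. The resulting convergent co-set contains both tokens, which proves the first claim. If both have depth $n$, use $X_n(e)$ instead. It contains them, and all its elements have depth at most $n$. ∎

**Lemma 3.5.** *There is $m$ for which there are no two $m$-element sets of tokens with every member of one linked to every member of the other.*

*Proof.* In-degrees in $\mathsf U$ are at most $\Delta$. So each vertex is reached by directed paths of length at most $2\rho$ from at most $c=(\Delta+1)^{2\rho}$ vertices.

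Suppose that $z_1,\dots,z_r$ and $z'_1,\dots,z'_r$ are two such sets. Choose paths from $z_i$ and $z'_j$ to a vertex $f_{ij}$, as in Lemma 3.4. Let $A_i$ be the union of the chosen paths from $z_i$ and from $z'_i$. It is connected through $f_{ii}$, and it meets $A_j$ in $f_{ij}$. No vertex lies in more than $2c$ of the $A_i$. By (H), $r\le2c\tau$, so $m=2c\tau+1$ will do. ∎

The next lemma is our substitute for bounded degree.

**Lemma 3.6.** *There is $D$ such that a token of any depth $n$ is linked to at most $D$ tokens of depth at most $n$.*

*Proof.* Only finitely many tokens have depth less than $m$. So let $z$ have depth $n\ge m$, and put $j=n-m$. Let $Y$ be the set of tokens of depth at most $j$ linked to $z$.

Each $y\in Y$ is linked to all of $z,\pi z,\dots,\pi^{m-1}z$. Indeed, it has a common upper bound with each. It is below none of them, since it is not below $z$. It is above none of them, by depth. Hence $|Y|<m$ by Lemma 3.5.

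Now let $y$ be linked to $z$, with depth in $(j,n]$. We claim that
$$X_j(y)\subseteq Y\cup X_j(z).$$
A token $y'\in X_j(y)$ has a common upper bound with $z$, and is not above $z$. If it is not below $z$ either, it belongs to $Y$. If it is below $z$, its consumer below $z$ equals its consumer below $y$, because $y$ and $z$ are not in conflict. That consumer has depth greater than $j$, so $y'\in X_j(z)$.

There are thus at most $2^{m+k}$ possibilities for $X_j(y)$. Each has at most $k$ elements, and $y$ has depth at most $m$ in its future. By (U2), this bounds the number of $y$. ∎

An event of depth $n+1$ that consumes a token $z$ of depth $n$ has all its other inputs among the tokens counted in the lemma. Hence each token is the parent of at most $D'=\Delta|T|(D+1)^\Delta$ tokens.

**Lemma 3.7.** *Let $H_n$ be the graph of linked pairs on the tokens of depth $n$. The components of the graphs $H_n$ have uniformly bounded size.*

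*Proof.* Distinct tokens of equal depth with a common upper bound are linked. So $\pi$ sends connected subsets of $H_n$ to connected subsets of $H_{n-1}$.

Put $r=(\rho+2)\tau+1$. We may assume $n\ge r$. Suppose that $C\subseteq H_n$ is connected, with at least $r(D')^r$ elements. Choose $z_1,\dots,z_r\in C$ with distinct images under $\pi^r$.

Define *column $i$* to be the directed path from $\pi^rz_i$ to $z_i$ through the successive parents and their producers. The columns are pairwise disjoint.

For $1\le j\le r$, define *row $j$* to be $\pi^jC$ together with the paths that Lemma 3.4 provides for its linked pairs. This is a finite connected subgraph, with depths between $n-j$ and $n-j+\rho$.

Every row meets every column. So the unions of row $i$ and column $i$ are connected and pairwise intersect. No vertex lies in more than $\rho+2$ of them, contradicting (H). ∎

**Proposition 3.8.** *The fronts of $\mathsf U$ have bounded size.*

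*Proof.* Let $K$ be an $n$-tail. For $v\in K$, the tokens of depth $n$ below $v$ form a nonempty clique of $H_n$. This clique can only grow along a directed edge. Since $K$ is connected, all these cliques lie in one component $C$ of $H_n$.

Let $y\in\partial K$ be consumed by $e\in K$, and choose $z\in C$ below $e$. We cannot have $y<z$, since then $y$ would have a second consumer below $e$. We cannot have $z<y$, by depth. So $y$ equals $z$ or is linked to it. Hence $|\partial K|\le(D+1)|C|$. ∎

**Theorem 3.9.** *For the unfolding $\mathsf U$ of any net, the following are equivalent.*

1. *The monadic theory of $\mathsf U$ is decidable.*
2. *$\mathsf U$ has finite tree-width.*
3. *The fronts of $\mathsf U$ have bounded size.*
4. *$\mathsf U$ is context-free.*

*Proof.* An edge of $\mathsf U$ is determined by its target and its label. Quantification over sets of edges can therefore be expressed in the monadic theory of $\mathsf U$, and Seese's theorem (A.2) gives (1)⇒(2). Proposition 3.8 gives (2)⇒(3), Lemma 2.3 gives (3)⇔(4), and Proposition 2.4 gives (3)⇒(1). ∎

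**Corollary 3.10.** *For a safe net, these conditions are also equivalent to each of the following.*

5. *The monadic theory of $\mathsf E$ is decidable.*
6. *The Hasse diagram of the causal order on $\mathsf E$ has finite tree-width.*

*Proof.* The structure $\mathsf E$ is MSO-definable in $\mathsf U$. Conversely, a token is an element of $B$, or an event together with an output arc. By safety, the tokens over a place $p$ that are initial or produced strictly below an event $e$ are linearly ordered. If $e$ consumes from $p$, it takes the last of them. So $\mathsf U$ is obtained from $\mathsf E$ by an MSO transduction, and (1)⇔(5).

The Hasse diagram is a minor of $\mathsf U$: contract each non-initial token into its producer and delete what is superfluous. So (2)⇒(6).

For the converse, apply the transduction to the finite depth truncations of the labelled Hasse diagram. By A.3, the truncations of $\mathsf U$ have bounded clique-width. Their in-degree is at most $\Delta$, so they contain no $K_{t,t}$ with $t>2\Delta$. By A.3 again, their tree-width is bounded. ∎

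## 4 An event structure of intervals

We now work towards showing that these conditions cannot be tested. This section constructs one fixed event structure, to be decorated in the next.

**4.1** *Words and intervals.* For a word $w=w_1\cdots w_n$ over the digits $\{-,0,+\}=\{-1,0,1\}$, put
$$\delta_w=3^{-n},\qquad c_w=\sum_i w_i3^{-i},\qquad J_w=\bigl[c_w-\tfrac23\delta_w,\;c_w+\tfrac23\delta_w\bigr].$$
The centres $c_w$ of the words of length $n$ are the multiples of $3^{-n}$ in $(-\frac12,\frac12)$.

Put $y\le w$ if $J_y\supseteq J_w$, and write ${\downarrow}w=\{y:y\le w\}$. Two words are in conflict if their intervals are disjoint. They *cross* if their intervals meet without being nested. We have $w<wd$ for every digit $d$, and we call $wd$ a *child* of $w$. Below, $\sigma$ is a nonzero digit and $\bar\sigma=-\sigma$.

**4.2** *Neighbours and walls.* Distinct words of equal length cross exactly when their centres are consecutive. We call them *neighbours*. The neighbouring pairs are
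$$\{u\,\sigma\,\bar\sigma^{\,i},\;\;u\,0\,\sigma^i\},\qquad i\ge0.$$

If $|y|<|w|$, the endpoints of $J_y$ are multiples of $\delta_w$. So $y$ crosses $w$ exactly when $c_w$ is an endpoint of $J_y$. We then call $y$ the *wall* of $w$.

An endpoint has the form $(3a\pm2)/3^{|y|+1}$, so it determines $y$. Thus a word has at most one wall. Explicitly, $w$ has a wall exactly when $w=x\sigma0^i$ and $x$ has a neighbour $y$ on side $\sigma$, and that neighbour is the wall. The *inner child* $w\sigma$ then lies above $y$, the child $w0$ crosses $y$, and $w\bar\sigma$ is in conflict with $y$.

No child of $w$ lies above a neighbour of $w$. Consequently:

> **(∗)** If $y<wd$, then either $y\le w$, or $y$ is the wall of $w$ and $wd$ is the inner child.

**4.3** *Marks.* The *mark* of $w$ is $(c_w,\delta_w)$ reduced modulo $16$. This makes sense because $3$ is invertible; note that $\frac23\equiv6$.

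Call two marks $(c,\delta)$ and $(c',\delta')$ *independent* if
$$c-c'\in\{\pm6\delta,\pm6\delta'\},\qquad\text{or}\qquad\delta=\delta'\text{ and }c-c'=\pm\delta .$$
Otherwise they are *dependent*. Independence is symmetric and irreflexive. By 4.2, crossing words have independent marks. The first alternative forces $c-c'\equiv2\pmod4$.

**Lemma 4.4.** *Let $v=wd$ and $y\ne v$, with $|y|\le|v|$. Suppose that $J_y$ meets $J_w$ without strictly containing it, and that $y$ does not cross $v$. Then $y$ and $v$ have distinct and dependent marks.*

*Proof.* Put $\gamma=c_y-c_v$.

If $|y|=|v|$, then $\gamma\in\{\pm2,\pm3\}\delta_v$. Modulo $16$, this avoids $\{0,\pm1,\pm6\}\delta_v$.

If $|y|=|w|$, then $\delta_y=3\delta_v\not\equiv\delta_v$. Also $\gamma\in\{0,\pm1,\pm3,\pm4\}\delta_v$, since $\pm2\delta_v$ would mean crossing. So $\gamma\not\equiv2\pmod4$.

If $|y|<|w|$, then $y$ is the wall of $w$ and $d\ne0$. So $\gamma\equiv\pm6\delta_y\pm\delta_v$ is odd. If moreover $\delta_y\equiv\delta_v$, then $\gamma$ is $\pm5\delta_v$ or $\pm7\delta_v$ modulo $16$, and not $\pm\delta_v$. ∎

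**4.5** *Runs.* A *run* is a sequence of distinct words in which every initial segment is down-closed and conflict-free. The *letter* of a word is its mark together with its last digit, if it has one.

**Lemma 4.6.** *The sequences of letters of runs form a regular language.*

*Proof.* Let $v$ be a longest word of a nonempty run. The run consists of ${\downarrow}v$ and possibly the wall and neighbours of $v$. Any word appended later has an interval that meets $J_v$ without containing it. So it is the wall of $v$, or it has $v$ or a neighbour of $v$ as a prefix.

The intervals of the latter words lie within $2\delta_v$ of $c_v$. On this range the wall agrees with a half-line, since its length is at least $4\delta_v$. After translation and rescaling, the possible continuations and their letters therefore depend only on:

- the letter of $v$, and which of its neighbours exist;
- the side and the letter of its wall, if any;
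- which of these words already belong to the run.

There are finitely many possibilities. ∎

## 5 Tiles

**5.1** *Deterministic tile sets.* A Wang tile is a unit square with coloured sides. Adjacent tiles *fit* if they agree on their common side. A finite tile set $\Theta$ is *NW-deterministic* if each tile is determined by its north and west colours. Kari [10] proved that it is undecidable whether such a set tiles the plane. Fix an NW-deterministic set $\Theta$.

**5.2** *The event structure $\mathsf E_\Theta$.* An assignment $\theta$ of tiles to a set of words is *valid* if the following hold whenever both words concerned belong to the set.

- **(V)** $\theta(w\sigma)$ fits below $\theta(w)$.
- **(L)** $\theta(u0\sigma^i)$ fits to the left of $\theta(u\sigma\bar\sigma^{\,i})$.

An event of $\mathsf E_\Theta$ is a pair $(w,\theta)$, where $\theta$ is a valid assignment on ${\downarrow}w$. The order is given by restriction. Two events are in conflict if their intervals are disjoint or their assignments disagree somewhere.

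Concurrent events have crossing words, and a word crosses at most one shorter word. So $\mathsf E_\Theta$ has no two infinite chains with every member of one concurrent with every member of the other. The grids of [24] contain two such chains, so $\mathsf E_\Theta$ is grid-free.

**Lemma 5.3.** *From $\Theta$ one can compute a safe net $\mathsf P_\Theta$ whose event structure is isomorphic to $\mathsf E_\Theta$.*

*Proof.* We verify the hypotheses of B.2. Label $(w,\theta)$ by the letter of $w$ and the tile $\theta(w)$. Call two labels independent when their marks are. Concurrent events then have independent labels.

If one event immediately precedes another, Lemma 4.4 applies to their words. Suppose next that two conflicting events are enabled at one configuration. If they have the same word, they differ in their own tile. Otherwise their intervals are disjoint, while each meets the intervals of all predecessors of the other, and Lemma 4.4 applies again. In all these cases the labels are distinct and dependent. So this is a trace labelling.

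A firing sequence is a run with a tile on each word, valid on ${\downarrow}v$ for every $v$ in the run. Consider what must be checked when $v=wd$ is appended. For (V), only the pair $w,v$ is new.

For (L), take neighbours $x,y\le v$. One of them, say $x$, is a prefix of $w$, because three intervals of equal length cannot pairwise meet. By (∗), either $y\le w$ and the pair has been checked, or $w=x\sigma0^i$ has wall $y$ and $v=w\sigma$. So there is at most one new instance of (L).

Give each word $w$ of the run a record consisting of:

- its tile;
- for each side, whether it has a neighbour there, and which of the two goes on the left in (L);
- if $w=x\sigma0^i$ has a wall $y$: the digit $\sigma$, the mark of $y$, the tile of $x$, and which of $x,y$ goes on the left in (L).

The record of $wd$ is computed from its label and the record of $w$. The checks for $wd$ need only its label and the records of its immediate predecessors. These are $w$ and, for an inner child, the wall of $w$, and their marks are known.

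An immediate predecessor is always the latest word so far with its mark. For a later word with that mark would, by dependence, lie strictly between it and the new word. So a finite automaton can perform all checks by storing the latest record for each mark. Its product with the fixed automaton of Lemma 4.6 accepts exactly the labels of firing sequences. ∎

In the unfolding of $\mathsf P_\Theta$, the event $(w,\theta)$ has depth $|w|+1$.

**Lemma 5.4.** *If $\Theta$ tiles the plane, the fronts of $\mathsf P_\Theta$ are unbounded.*

*Proof.* Number the rows of a tiling downwards and its columns rightwards. Let $\theta(w)$ be the tile in row $|w|$ and column $-z$, where $z$ is the number of zeros in $w$. This assignment is valid on the set of all words, so it gives an event $e_w$ for every $w$.

Neighbours $x,y$ with $c_x<c_y$ have the common upper bound $x{+}{+}$. Hence all $e_w$ with $|w|=n+1$ lie in one $(n+1)$-tail. Each of the $3^n$ events $e_w$ with $|w|=n$ immediately precedes one of them, and so produces a token of its front. ∎

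The converse needs more care, since a path in the unfolding can leave an interval and return to it with a different tile. Determinism provides an invariant of such paths.

**5.5** *Columns.* Let $\Gamma_n$ be the following graph. A vertex is a word of length $n$ with a valid assignment on its prefixes. Two vertices are adjacent if their words are neighbours and their assignments combine to a valid one.

For a vertex $x$ and a prefix $u$, we try to define a column of fitting tiles $\operatorname{Col}_u(x)$, of height $n-|u|+1$ and with top tile $\theta(u)$. If $|u|=n$, it is that single tile. Otherwise let $d$ be the next digit of $x$.

- If $d\ne0$, put $\theta(u)$ on top of $\operatorname{Col}_{ud}(x)$.
- If $d=0$, take the column with top tile $\theta(u)$ that fits to the right of $\operatorname{Col}_{u0}(x)$ when their bottoms are aligned.

By NW-determinism, there is at most one column in the second clause. If there is none, or if $\operatorname{Col}_{ud}(x)$ is undefined, then $\operatorname{Col}_u(x)$ is undefined.

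**Lemma 5.6.** *If $\Theta$ does not tile the plane, there is $m$ such that every connected subgraph of every $\Gamma_n$ involves fewer than $2\cdot3^m$ words.*

*Proof.* Consider an edge between $x=u\sigma\bar\sigma^{\,i}$ and $y=u0\sigma^i$. The column $\operatorname{Col}_u(x)$ consists of the tiles along $x$ from $u$ onwards. Likewise, $\operatorname{Col}_{u0}(y)$ consists of the tiles along $y$ from $u0$ onwards. By (L), the first fits to the right of the second. Therefore $\operatorname{Col}_u(y)=\operatorname{Col}_u(x)$. For shorter prefixes, the recursion is the same for $x$ and $y$.

It follows that, for any $u$, along a path whose words all have prefix $u$, the column $\operatorname{Col}_u$ is either constant or everywhere undefined.

By compactness, choose $m$ so that $\Theta$ cannot tile a staircase with columns of heights $1,2,\dots,m+1$. The words of a connected subgraph have consecutive centres. If there are at least $2\cdot3^m$ of them, they include all words with some prefix $u$ of length $n-m$.

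Take a shortest path from a vertex with word $u(-)^m$ to one with word $u0^m$. It stays between these two words, so it keeps the prefix $u$. The column $\operatorname{Col}_u$ is defined at its start, hence at its end. There the columns $\operatorname{Col}_{u0^j}$, for $0\le j\le m$, are all defined, and they tile the forbidden staircase. ∎

**Lemma 5.7.** *If $\Theta$ does not tile the plane, the fronts of $\mathsf P_\Theta$ are bounded.*

*Proof.* Let $K$ be an $(n+1)$-tail, so that its events have words longer than $n$. Any two of them are joined by a sequence of events of $K$ in which consecutive terms are comparable.

Send each event to the prefix of length $n$ of its word, with the restricted assignment. For comparable events, both prefixes lie in the past of the larger one. So their images are equal or adjacent in $\Gamma_n$. By Lemma 5.6, the union $J$ of the intervals of the events of $K$ is an interval of length at most $3^{m+1-n}$.

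For an event $e\in K$, let $\mathcal C(e)$ be the configuration of events below $e$ whose words have length at most $n$. Consider a word $y$ with $|y|\le n$.

- If $J_y\supseteq J$, then $y$ occurs in every $\mathcal C(e)$. By connectedness, it always carries the same tile.
- If $J_y$ misses $J$, then $y$ occurs in no $\mathcal C(e)$.
- Otherwise $J_y$ has an endpoint in $J$. That endpoint is a multiple of $3^{-n-1}$ and determines $y$. So there are at most $3^{m+2}+1$ such words.

The number of configurations $\mathcal C(e)$ is therefore bounded independently of $n$ and $K$. Every token of $\partial K$ lies in the cut of one of them. By safety, a cut has at most one token over each place. ∎

**Theorem 5.8.** *The set of nets satisfying the conditions of Theorem 3.9 is recursively enumerable. No algorithm decides whether a given safe grid-free net satisfies them, or equivalently whether its event structure has a decidable monadic theory.*

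*Proof.* The first statement is Proposition 2.5. By Lemmas 5.4 and 5.7, the net $\mathsf P_\Theta$ has bounded fronts exactly when $\Theta$ does not tile the plane. Apply Lemma 5.3, Kari's theorem, and Corollary 3.10. ∎

## 6 Equality of unfoldings

**6.1** *Equivalences.* An isomorphism between the unfoldings of two different nets is an isomorphism of directed graphs. If the transitions carry labels from a common alphabet, a *labelled* isomorphism must preserve the resulting labels of events.

A *hereditary history-preserving (hhp) bisimulation* between two labelled event structures is a set $\mathcal R$ of label-preserving order isomorphisms between their configurations, such that:

- $\mathcal R$ contains the empty map;
- $\mathcal R$ is closed under restriction to smaller configurations;
- each member extends within $\mathcal R$ to any larger configuration, on either side.

A labelled isomorphism of event structures gives such a set, by restriction.

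**6.2** *Machines.* We use deterministic two-counter machines with initial state $q_0$ and final state $q_f\neq q_0$. For a nonfinal state, and given which counters are zero, the instruction $(\hat q,\epsilon,\epsilon')$ specifies a new state and changes *both* counters, by $\epsilon,\epsilon'\in\{\pm1\}$. It never decrements zero. Any Minsky machine can be put in this form, by doubling the counter values and splitting each step in two.

A *position* is a triple $\kappa=(q,i,j)$. Write $\kappa^+$ for the successor of a nonfinal position. Halting from $\kappa_0=(q_0,0,0)$ is $\Sigma^0_1$-complete [17].

**6.3** *Two nets.* Put $[0]=0$. For $n\ge1$, let $[n]\in\{1,2,3\}$ be congruent to $n$ modulo $3$. A *clock* has places $a_1,a_2,a_3,r_0,r_1,r_2,r_3$, initial marking $a_1+r_0+r_1$, and the four *tick* transitions
$$a_{[n]}+r_{[n-1]}\longrightarrow a_{[n+1]}+r_{[n+1]}\qquad(n\ge1).$$

For $\beta\in\{0,1\}$, the net $\mathsf P_\beta$ has two clocks, the second written with primes. It also has a place $s(q,\alpha,\alpha',b)$ for each state $q$, each $\alpha,\alpha'\in\{0,1,2,3\}$, and each bit $b$. Its further transitions are these.

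- *Probes:* $r_\alpha+r'_{\alpha'}\to s(q,\alpha,\alpha',b)$, for all choices of the parameters.
- *Steps:* $s(q,\alpha,\alpha',b)+s(\hat q,\hat\alpha,\hat\alpha',b)\to\varnothing$. Here $(\hat q,\epsilon,\epsilon')$ is the instruction for $q$ and the zero pattern of $(\alpha,\alpha')$, and $\hat\alpha\equiv\alpha+\epsilon$, $\hat\alpha'\equiv\alpha'+\epsilon'$ modulo $3$.
- *Start:* $s(q_0,0,0,0)\to\varnothing$.
- *Stops:* $s(q_f,\alpha,\alpha',\beta)\to\varnothing$.

Label a tick by its clock. Label every other transition by its kind and its parameters, omitting the bit. The two nets differ only in the bit required by the stops.

**6.4** *Their unfoldings.* The ticks of the first clock form a chain. Its $r$-tokens are $R_0,R_1,\dots$, with $R_i$ over $r_{[i]}$. The tokens $R_i$ and $R_{i'}$ are concurrent exactly when $|i-i'|=1$. The second clock behaves likewise, independently of the first.

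So for each position $\kappa=(q,i,j)$ and bit $b$ there is one probe event $p(\kappa,b)$, consuming $R_i$ and $R'_j$. Two probes are concurrent exactly when both their coordinates differ by one. The residues modulo $3$ then determine the signs of the differences.

Hence there is one step event for each nonfinal $\kappa$ and bit $b$, and it consumes the outputs of $p(\kappa,b)$ and $p(\kappa^+,b)$. There is one start event, above $p(\kappa_0,0)$. For each final $\kappa$ there is one stop event, above $p(\kappa,\beta)$.

Concurrent probes have different $\alpha$, so the nets are safe. No transition increases the number of tokens, which is initially six.

**Proposition 6.5.** *If the machine does not halt, the labelled unfoldings of $\mathsf P_0$ and $\mathsf P_1$ are isomorphic. If it halts, their event structures are not hhp-bisimilar.*

*Proof.* Let $\chi(\kappa)$ be $1$ if the computation from $\kappa$ halts, and $0$ otherwise. By determinism, $\chi(\kappa)=\chi(\kappa^+)$. Fix both clocks, and send
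$$p(\kappa,b)\longmapsto p(\kappa,\,b+\chi(\kappa)\bmod 2).$$
This extends to the outputs of probes and to the steps. It carries the stops of $\mathsf P_0$ to those of $\mathsf P_1$. If $\chi(\kappa_0)=0$, it also preserves the start, and is an isomorphism.

Now suppose that the machine halts and that $\mathcal R$ is an hhp-bisimulation. The position of a probe is determined by its label and the numbers of ticks of each clock below it. So members of $\mathcal R$ preserve positions. Call $\kappa$ *straight* if some member of $\mathcal R$ sends $p(\kappa,0)$ to $p(\kappa,0)$.

Extending the empty map to the past of the start event shows that $\kappa_0$ is straight.

Let $\kappa$ be straight and nonfinal. Restrict a witness to the past of $p(\kappa,0)$, and extend it to the step event joining $p(\kappa,0)$ and $p(\kappa^+,0)$. The image is a step event, whose two probes have equal bits. So $\kappa^+$ is straight.

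Thus some final $\kappa$ is straight. Restrict a witness to the past of $p(\kappa,0)$, and extend it to the stop event above that probe. The image must be a stop event above $p(\kappa,0)$ in $\mathsf P_1$, and there is none. ∎

**Theorem 6.6.** *Let $\approx$ be a relation on labelled safe nets that is implied by labelled isomorphism of unfoldings and implies hhp-bisimilarity. Then $\approx$ is undecidable.*

*For unlabelled nets, isomorphism of unfoldings, of event structures, and of domains are each $\Pi^0_1$-complete. Hardness holds for safe nets that never hold more than six tokens.*

*Proof.* The first statement follows from Proposition 6.5.

To remove labels, number them $1,2,\dots$ and assign places to each. The label of a clock gets the three $a$-places of that clock. A probe label gets its two $s$-places. Every other label gets a new place, which is added as the output of the transitions with that label. To each place assigned to label $\nu$, attach $\nu$ new transitions that consume from it alone and produce nothing. Safety and the bound of six tokens are preserved.

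The new events are precisely the maximal events. An old event $e$ with label $\nu$ is the sole immediate predecessor of exactly $\nu$ of them. So an isomorphism of the new event structures restricts to a labelled isomorphism of the old ones, and the machine does not halt. Conversely, the isomorphism of Proposition 6.5 extends to the new unfoldings. This proves hardness for all three problems.

For arbitrary nets, isomorphisms preserve depth, and the depth truncations are finite and computable. By König's lemma, two unfoldings, or two event structures, are isomorphic exactly when all their truncations are. So the problems lie in $\Pi^0_1$. ∎

**6.7** *Remark.* Two labelled safe nets can have isomorphic unfoldings without any computable isomorphism between them. Take a machine with accepting and rejecting final states whose accepted and rejected inputs are recursively inseparable. Omit the start transition. Let the stops require bit $\beta$ on acceptance and bit $0$ on rejection.

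Flipping the bit at the positions that lead to acceptance gives an isomorphism. Any labelled isomorphism flips bits by a function that is constant along computations, equal to $1$ on acceptance and to $0$ on rejection. That function separates the two sets of inputs.

## 7 Notes

**7.1** *Two obstructions.* Section 3 shows where decidability can fail. One possibility is that too many concurrent tokens can later meet, as excluded by Lemmas 3.2 and 3.5. This is the kind of obstruction that Thiagarajan and Yang identified. The other is that tokens of equal depth form arbitrarily long linked chains, as excluded by Lemma 3.7. The nets $\mathsf P_\Theta$ show that this second obstruction cannot be detected effectively.

**7.2** *Unfoldings vs. event structures.* For unsafe nets, passing to the event structure can lose essential information. If every transition passes on a single control token, the causal order is a forest, however the other tokens flow. This is why Theorem 3.9 is stated for Kock's unfolding, which retains the individual tokens. We have not determined which unsafe nets have an event structure with decidable monadic theory.

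## Appendix A: Tree-width

**A.1** *Tree decompositions.* A tree decomposition of a finite graph assigns a *bag* of vertices to each node of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. A graph has *finite tree-width* if its finite subgraphs have tree decompositions with uniformly bounded bags.

The bags meeting a connected subgraph form a subtree, and finitely many pairwise intersecting subtrees have a common node. So one bag meets all the subgraphs in (H), which proves (H). This is the easy direction of the theorem of [22].

**A.2** *Seese's theorem* [21]. If a graph, possibly infinite, has a decidable monadic theory with quantification over sets of vertices and sets of edges, then it has finite tree-width.

**A.3** *Clique-width.* The image under an MSO transduction of a class of finite labelled graphs of bounded tree-width has bounded clique-width [5]. A class of finite graphs of bounded clique-width that excludes some $K_{t,t}$ as a subgraph has bounded tree-width [6].

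## Appendix B: Trace labellings

**B.1** *Trace labellings.* Let $\Sigma$ be a finite alphabet with a symmetric, irreflexive independence relation. A labelling of an event structure by $\Sigma$ is a *trace labelling* if:

- concurrent events have independent labels;
- an event and any immediate successor have dependent labels;
- conflicting events enabled at a common configuration have distinct and dependent labels.

**B.2** *Thiagarajan's theorem* [23]. Suppose that an event structure has a trace labelling for which the labels of firing sequences form a regular language. Then it is isomorphic to the event structure of a finite safe net. The construction is an application of Zielonka's theorem [25], and computes the net from the alphabet and an automaton for the language.

The nets of [2, 23, 24] forbid a transition to put a token in an occupied place. Adding a complementary place for each place turns such a net into a safe net in the sense of 1.2, with the same transitions and the same event structure.
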